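\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tcA}{{\widetilde{\mathcal{A}}}}
\newcommand{\tcB}{{\widetilde{\mathcal{B}}}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hW}{{\widehat{W}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}

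\begin{document}
\title{A Short Construction of the Double and Dual\\ of a Quasitriangular Lie Bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hodges and Yakimov realized the double of a quasitriangular Lie bialgebra $\g$
as an explicit abelian extension, located $\g$ and $\g^*$ inside it, and
obtained models for the double and dual Poisson--Lie groups. A short proof of
these results is given in their full generality. The extension and its cocycle
are read off from a formula for the bracket of the double. The passage to
groups rests only on the theorems of Lie and Levi.
\end{abstract}

\section{Introduction}

The symplectic leaves and the Poisson homogeneous spaces of a Poisson--Lie
group $G$ are governed by its double \cite{STS2,D}. To find them in an example,
one needs a usable model of the double $\D(\g)$ of its Lie bialgebra, of the
simply connected groups $\D(G)$ and $G^*$ with Lie algebras $\D(\g)$ and
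$\g^*$, and of the homomorphism $j^*\colon G^*\to\D(G)$.

Suppose that $\g$ is quasitriangular with $r$-matrix $r$. The model
$\g\oplus\g$ for factorizable $r$ is due to Reshetikhin and
Semenov-Tian-Shansky \cite{RS}. The model $\g\ltimes\g^*$ was found for classes
of triangular $r$ by Levendorskii and Soibelman \cite{LS} and by Stolin
\cite{Sto}. Hodges and Yakimov \cite{HY} settled the general case. If $\f$ is
the ideal spanned by the components of $r+r_{21}$ and $F\subset G$ is the
corresponding subgroup, they proved that
\[
\D(\g)\cong(\g\ltimes\f)\ltimes_\alpha\f^\perp,\qquad
\D(G)\cong(G\ltimes F)\ltimes_{\cA}\f^\perp
\]
for an explicit cocycle $\alpha$ and a group cocycle $\cA$ with derivative
$\alpha$. They also described $\g^*$, $G^*$ and $j^*(G^*)$ in these terms. The
purpose of this note is {\em to give a shorter and more elementary proof of the
whole description}, namely of Theorems 4.3, 5.4 and 6.2 of \cite{HY}.

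The argument of \cite{HY} starts from two homomorphisms $\D(\g)\to\g$ of Majid
\cite[8.2.6--7]{M1}. It shows that their kernels commute, forms an exact
sequence, determines the induced module, and computes the cocycle of a
splitting. It continues with classifications of the subalgebras and subgroups
of an abelian extension, a theorem on normal subgroups of simply connected
groups \cite[3.18]{V}, and Hochschild's theorem on the integration of
2-cocycles \cite{H}.

There is a second approach, through the ideal of $\D(\g)$ complementary to $\g$
that $r$ determines. It goes back to Drinfeld (see \cite[Lemma 2.5]{LM}) and
Majid \cite{M2}; a recent account, in terms of twists and crossed modules, is in
\cite[\S\S2--3]{A}. One computes the bracket of this ideal and obtains
$\D(G)=K\rtimes G$, with $K$ its simply connected group. To reach the theorems
of \cite{HY} from there, one must still extract $\alpha$, identify $K$, and
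find $G^*$.

Our proof is organized as follows. After the preliminaries of Section~2, we
write down in Section~3 the $\g^*$-component of an arbitrary bracket in
$\D(\g)$. One substitution in this formula gives the extension, the module and
the cocycle together, with no separate study of kernels or ideals and no twist.
In Section~4 the image of $\g^*$ is read off, and modulo a subspace it is the
graph of a homomorphic section. In Section~5 Lie's theorem, applied to that
section, gives $G^*$, so neither classification is needed. The two global
theorems quoted in \cite{HY} are replaced by one short lemma, proved here.
Section~6 contains special cases.

The ingredients are classical, and what we contribute is the shorter route. The
first half of Lemma~\ref{bracket} is Majid's result. The second half extends a
standard formula for the bracket of $\g^*$, also used in
\cite[Lemma 3.3]{HY}, and has the shape of the bracket of a strict Lie
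2-algebra \cite{BC}. Lemma~\ref{section} is the cross section theorem of Malcev
and Hochschild (see \cite{H} and \cite[3.18]{V}), with the differential of the
section prescribed. Its proof follows the classical induction on semidirect
products.

In Sections~2--4 the field $k$ and the dimension of $\g$ are arbitrary. Simply
connected groups are understood to be connected.

\section{Quasitriangular Lie bialgebras}

Let $\g$ be a Lie bialgebra with cobracket $\delta$. The bracket of $\g^*$ is
the transpose of $\delta$, and we write $x\cdot\xi=-\xi\circ\ad_x$ for the
coadjoint action of $\g$. As a Lie algebra, $\D(\g)$ is the space
$\g\oplus\g^*$, with $\g$ and $\g^*$ as subalgebras and with
\begin{equation}\label{mixed}
[x,\xi]=\ad^*_x\xi-\ad^*_\xi x=x\cdot\xi+(\xi\otimes\id)\delta(x).
\end{equation}

From now on $\g$ is quasitriangular. Thus
$\delta(x)=(\ad_x\otimes\id+\id\otimes\ad_x)r$, where $r\in\g\otimes\g$ solves
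$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0$. Put
$r_+\xi=(\xi\otimes\id)r$ and $r_-\xi=-(\xi\otimes\id)r_{21}$, so that
\begin{equation}\label{transpose}
\la\xi',r_+\xi\ra=-\la\xi,r_-\xi'\ra .
\end{equation}
Paired term by term with $\xi_1\otimes\xi_2\otimes\xi_3$, the Yang--Baxter
equation reads
\begin{equation}\label{YB}
\la\xi_1,[r_-\xi_2,r_-\xi_3]\ra+\la\xi_2,[r_-\xi_3,r_+\xi_1]\ra
+\la\xi_3,[r_+\xi_1,r_+\xi_2]\ra=0 .
\end{equation}
As $\delta$ is skew, it is the coboundary of $-r_{21}$ as well as of $r$.
Contracting with $\xi$ gives, for either sign,
\begin{equation}\label{cob}
(\xi\otimes\id)\delta(x)=[x,r_\pm\xi]-r_\pm(x\cdot\xi).
\end{equation}

Set $\Omega=r_+-r_-$ and $\f=\Img\Omega$, and let $V=\f^\perp\subset\g^*$ be the
annihilator of $\f$. By \eqref{transpose} the map $\Omega$ is symmetric, so
$V=\Ker\Omega$. By \eqref{cob} it is $\g$-equivariant, so $\f$ is an ideal.
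Consequently $\g\cdot V\subset V$ and $\f\cdot V=0$. We identify the semidirect
sum $\g\ltimes\f$ with
\[
\fa=\{(x_+,x_-)\in\g\oplus\g\mid x_--x_+\in\f\}
\]
by $(x,y)\mapsto(x,x+y)$. It acts on $V$ by $(x,y)\cdot v=x\cdot v$.

For a module $U$ over a Lie algebra $\h$ and a bilinear map
$\alpha\colon\h\times\h\to U$, the symbol $\h\ltimes_\alpha U$ stands for
$\h\oplus U$ with the product
\[
[(h_1,u_1),(h_2,u_2)]
=\bigl([h_1,h_2],\;h_1\cdot u_2-h_2\cdot u_1+\alpha(h_1,h_2)\bigr).
\]
This is a Lie bracket exactly when $\alpha$ is a 2-cocycle.

\section{The double as an extension}

For $d=x+\xi\in\D(\g)$ write
\[
d_\pm=x+r_\pm\xi,\qquad \pi d=\xi .
\]

\begin{lemma}\label{bracket}
For all $d,d'\in\D(\g)$,
\begin{equation}\label{main}
[d,d']_\pm=[d_\pm,d'_\pm],\qquad
\pi[d,d']=d_-\cdot\pi d'-d'_+\cdot\pi d .
\end{equation}
\end{lemma}

\begin{proof}
Pairing \eqref{cob} with $\xi'$ and using \eqref{transpose}, we get
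\begin{equation}\label{dual}
\la[\xi,\xi'],x\ra=\la\xi',[x,r_\pm\xi]\ra-\la\xi,[x,r_\mp\xi']\ra .
\end{equation}
With the lower signs this says
$[\xi,\xi']=(r_-\xi)\cdot\xi'-(r_+\xi')\cdot\xi$. Adding
$x\cdot\xi'-x'\cdot\xi$ gives the second formula for $d=x+\xi$, $d'=x'+\xi'$.

The first formula is trivial on $\g\times\g$. On $\g\times\g^*$ it is
\eqref{cob}, in view of \eqref{mixed}. On $\g^*\times\g^*$ it is \eqref{YB}:
by \eqref{dual} with the upper signs and \eqref{transpose}, the first two terms
of \eqref{YB} add up to $-\la\xi_3,r_+[\xi_1,\xi_2]\ra$, and the last two add up
to $-\la\xi_1,r_-[\xi_2,\xi_3]\ra$.
\end{proof}

Fix any linear map $s\colon\f\to\g^*$ with $\Omega s=\id_\f$. Define
\[
\Phi(d)=((x,y),v),\quad\text{where}\quad
x=d_+,\quad y=d_--d_+=-\Omega\pi d,\quad v=\pi d+sy .
\]
Then $y\in\f$ and $\Omega v=0$, so $\Phi$ takes values in
$(\g\ltimes\f)\oplus V$.

\begin{theorem}[{\cite[Theorem 4.3]{HY}}]\label{extension}
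The formula
\begin{align*}
\alpha((x_1,y_1),(x_2,y_2))={}&-x_1\cdot sy_2+x_2\cdot sy_1-y_1\cdot sy_2\\
&+s\bigl([x_1,y_2]-[x_2,y_1]+[y_1,y_2]\bigr)
\end{align*}
defines a 2-cocycle on $\g\ltimes\f$ with values in $\f^\perp$, and $\Phi$ is an
isomorphism of Lie algebras
\[
\D(\g)\cong(\g\ltimes\f)\ltimes_\alpha\f^\perp .
\]
\end{theorem}

\begin{proof}
The map $\Phi$ is bijective, with inverse
$((x,y),v)\mapsto x+(\id-r_+)(v-sy)$. Let $\Phi(d_i)=((x_i,y_i),v_i)$. By
\eqref{main}, the first component of $\Phi[d_1,d_2]$ is
$[(x_1,y_1),(x_2,y_2)]$, and the second is
\[
(x_1+y_1)\cdot(v_2-sy_2)-x_2\cdot(v_1-sy_1)
+s\bigl([x_1+y_1,x_2+y_2]-[x_1,x_2]\bigr).
\]
Since $y_1\cdot v_2=0$, this equals
$x_1\cdot v_2-x_2\cdot v_1+\alpha((x_1,y_1),(x_2,y_2))$. Hence $\alpha$ has
values in $V$ and $\Phi$ preserves brackets. Finally, $\alpha$ is a cocycle
because $\D(\g)$ is a Lie algebra.
\end{proof}

\section{The images of $\g$ and $\g^*$}

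Regard $\Phi$ as a map onto $\fa\ltimes_\alpha V$. By its definition,
\begin{equation}\label{embed}
\Phi(x)=((x,x),0),\qquad \Phi(\xi)=((r_+\xi,r_-\xi),\,\xi-s\Omega\xi)
\end{equation}
for $x\in\g$ and $\xi\in\g^*$. Let $\fb$ be the image of the homomorphism
$(r_+,r_-)\colon\g^*\to\fa$. Its kernel $W=\Ker r_+\cap\Ker r_-$ lies in $V$.
Denote by $\sigma$ the reduction modulo $W$ and by
$\bar p\colon\g^*/W\to\fb$ the induced isomorphism. Define
$\beta\colon\fb\to V/W$ by
\[
\beta(x_+,x_-)=\bar p^{-1}(x_+,x_-)-\sigma s(x_+-x_-).
\]

Put also $\g_\pm=\Img r_\pm$ and $\n_\pm=r_\pm(\Ker r_\mp)$. The maps $r_\pm$
identify $\g^*/(\Ker r_++\Ker r_-)$ with $\g_\pm/\n_\pm$. The resulting
isomorphism $\theta\colon\g_+/\n_+\to\g_-/\n_-$ is the Cayley transform of
\cite{STS1}.

\begin{theorem}[{\cite[Theorem 5.4]{HY}}]\label{image}
The image of $\g^*$ under $\Phi$ is
\[
\fb^\beta_W=\{(b,v)\in\fb\times V\mid\sigma v=\beta(b)\}.
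\]
Here $W$ is a $\fb$-submodule of $V$, the coboundary of $\beta$ is
$-\sigma\alpha|_\fb$, and
\[
\fb=\{(x_+,x_-)\in\g_+\oplus\g_-\mid\theta(x_++\n_+)=x_-+\n_-\}.
\]
\end{theorem}

\begin{proof}
By \eqref{embed}, $\Phi$ maps the coset $\bar p^{-1}(b)$ onto
$\{b\}\times\beta(b)$, which is the first claim. In particular $\{0\}\times W$
is an ideal of $\Phi(\g^*)$, so $\fb\cdot W\subset W$. Dividing by it, we find
that $\Phi\circ\bar p^{-1}$ is a homomorphism
\begin{equation}\label{graph}
\fb\to\fb\ltimes_{\sigma\alpha}(V/W),\qquad b\mapsto(b,\beta(b)).
\end{equation}
This is the assertion about the coboundary. Lastly, a pair $(r_+\xi,r_-\xi')$
lies in $\fb$ if and only if $\xi+\Ker r_+$ meets $\xi'+\Ker r_-$. This means
$\xi-\xi'\in\Ker r_++\Ker r_-$, which is the stated condition on $\theta$.
\end{proof}

\begin{remark}
By \eqref{transpose}, the canonical bilinear form of $\D(\g)$ takes the value
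$\la\pi d,d'_-\ra+\la\pi d',d_+\ra$ on $d,d'$. In the coordinates of
Theorem~\ref{extension} it is therefore
$\la v_1-sy_1,x_2+y_2\ra+\la v_2-sy_2,x_1\ra$.
\end{remark}

\section{The double and dual groups}

Now let $k=\mathbb{R}$ or $\mathbb{C}$, and let all Lie algebras be finite
dimensional. Analytic means analytic over $k$. We use Lie's theorems: every Lie
algebra has a simply connected group, and every homomorphism from that algebra
to the Lie algebra of a Lie group integrates uniquely. We also use Levi's
theorem: a surjection onto a semisimple Lie algebra has a homomorphic section
\cite[Part I, Ch.~VI, \S4]{Se}.

\begin{lemma}\label{section}
Let $P\colon E\to H$ be a homomorphism of Lie groups with surjective
differential $p\colon\fe\to\h$, and let $H$ be simply connected. Every linear
section $S$ of $p$ is the differential at $1$ of an analytic section $\Sigma$
of $P$ with $\Sigma(1)=1$. If $E$ is simply connected, then so is $\Ker P$.
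\end{lemma}

\begin{proof}
We use induction on $\dim\h$. If $\dim\h\le1$, then $S$ is a homomorphism and
we integrate it. If $\h$ is simple, integrate a homomorphic section $S_0$ of
$p$ to $\Sigma_0$. Since $\ad$ is injective on $\h$, we have $S-S_0=L\circ\ad$
for a linear map $L\colon\End\h\to\Ker p$. Take
\[
\Sigma(h)=\exp\bigl(L(\Ad_h-\id)\bigr)\,\Sigma_0(h).
\]
Otherwise $\h$ has a maximal proper ideal $\h_1\neq0$. The quotient is simple
or one dimensional, so it lifts to a subalgebra $\h_2$. The semidirect product
$H_1\rtimes H_2$ of the simply connected groups of $\h_1$ and $\h_2$ is simply
connected with Lie algebra $\h$, hence equals $H$. Induction gives sections
$\Sigma_i$ of $P^{-1}(H_i)\to H_i$ with differentials $S|_{\h_i}$. Take
$\Sigma(h_1h_2)=\Sigma_1(h_1)\Sigma_2(h_2)$.

The last claim holds because $(n,h)\mapsto n\Sigma(h)$ is an isomorphism of
analytic manifolds $\Ker P\times H\to E$.
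\end{proof}

Let $H$ be a Lie group, $U$ an $H$-module, and $\cA\colon H\times H\to U$ an
analytic map that is normalized, meaning $\cA(1,h)=\cA(h,1)=0$. The product
\begin{equation}\label{law}
(h_1,u_1)(h_2,u_2)=(h_1h_2,\;u_1+h_1\cdot u_2+\cA(h_1,h_2))
\end{equation}
makes $H\times U$ a group $H\ltimes_\cA U$ exactly when $\cA$ is a 2-cocycle.
Skew-symmetrizing the second order term of \eqref{law} shows that its Lie
algebra is $\h\ltimes_{\cA'}U$, where the derivative $\cA'$ is
\[
\cA'(x,y)=\partial_t\partial_u\big|_{t=u=0}
\bigl(\cA(e^{tx},e^{uy})-\cA(e^{uy},e^{tx})\bigr).
\]
For a subgroup $C\subset H$, a subgroup $X\subset U$ and a map
$\cB\colon C\to U/X$, put
\[
C^\cB_X=\{(c,u)\in C\times U\mid u+X=\cB(c)\}.
\]

Let $G$ be a simply connected Poisson--Lie group whose Lie bialgebra $\g$ is
quasitriangular. Apply Lemma~\ref{section} to the homomorphism from $G$ to the
simply connected group of $\g/\f$. Its kernel is closed, normal and simply
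connected, and is therefore the connected subgroup $F$ with Lie algebra $\f$.
Hence
\[
A=\{(g_1,g_2)\in G\times G\mid g_1^{-1}g_2\in F\}\cong G\ltimes F
\]
is the simply connected group of $\fa$. It acts on $V$ through $\Ad^*_{g_1}$.
Let $B\subset A$ be the connected subgroup with Lie algebra $\fb$, and let
$\eta\colon\tB\to B$ be its universal cover. By Theorem~\ref{image}, $B$
preserves $W$.

\begin{theorem}[{\cite[Theorem 6.2]{HY}}]\label{groups}
There is a normalized analytic 2-cocycle $\cA$ on $A\cong G\ltimes F$ with
values in $\f^\perp$ and derivative $\alpha$. For any such $\cA$, with pullback
$\tcA$ to $\tB$, the following hold.
\begin{enumerate}
\item[(a)] $\D(G)\cong(G\ltimes F)\ltimes_\cA\f^\perp$ as Lie groups.
\item[(b)] There is a unique analytic 1-cochain $\tcB\colon\tB\to V/W$ with
coboundary $-\sigma\tcA$ and derivative $\beta$. The dual group $G^*$ is the
subgroup $\tB^{\tcB}_W$ of $\tB\ltimes_{\tcA}V$, and $j^*(b,v)=(\eta(b),v)$.
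\item[(c)] $\hW=\sigma^{-1}(\tcB(\Ker\eta))$ is a $B$-invariant Lie subgroup of
$V$ with identity component $W$. The cochain $\tcB$ descends to
$\cB\colon B\to V/\hW$, and $j^*(G^*)=B^\cB_{\hW}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\D(\g)$ with $\fa\ltimes_\alpha V$ by $\Phi$, and integrate the
projection onto $\fa$ to $P\colon\D(G)\to A$. By Lemma~\ref{section}, $\Ker P$
is simply connected, so $\exp$ identifies the abelian Lie algebra $V$ with it.
Conjugation by $d\in\D(G)$ acts on $V$ as $P(d)$, since the two actions have the
same derivative. Choose a section $\Sigma$ as in the lemma with differential
$a\mapsto(a,0)$, and define $\cA$ by
\[
\Sigma(a_1)\Sigma(a_2)=\exp\bigl(\cA(a_1,a_2)\bigr)\,\Sigma(a_1a_2).
\]
Then $\cA$ is analytic and normalized, and the isomorphism of manifolds
$(a,v)\mapsto\exp(v)\Sigma(a)$ carries \eqref{law} to the product of $\D(G)$.
Its differential at $(1,0)$ is the identity of $\fa\oplus V$. So $\cA$ is a
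cocycle and $\cA'=\alpha$.

(a) The group $A\ltimes_\cA V$ is simply connected and its Lie algebra is
$\D(\g)$.

(b) A map $\tcB$ has coboundary $-\sigma\tcA$ exactly when
$b\mapsto(b,\tcB(b))$ is a homomorphism
$\tB\to\tB\ltimes_{\sigma\tcA}(V/W)$. The homomorphism \eqref{graph} has a
unique integral, whose first component is the identity of $\tB$. This gives the
existence and uniqueness of $\tcB$. The preimage of its graph in
$\tB\ltimes_{\tcA}V$ is the Lie subgroup $\tB^{\tcB}_W$, with Lie algebra
$\fb^\beta_W\cong\g^*$. A choice of complement to $W$ in $V$ identifies it with
the simply connected manifold $\tB\times W$, so it is $G^*$. The homomorphism
$(b,v)\mapsto(\eta(b),v)$ has the same differential as $j^*$, so it is $j^*$.

(c) For $z\in\Ker\eta$ and $b\in\tB$, the law \eqref{law} gives
$\tcB(zb)=\tcB(z)+\tcB(b)$. Thus $\hW$ is a subgroup of $V$, the map $\tcB$
descends to $\cB$, and the fibre of $j^*(G^*)$ over $\eta(b)$ is the coset
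$\cB(\eta(b))$. In particular $\hW=j^*(G^*)\cap V$ is normal in $j^*(G^*)$,
hence $B$-invariant. Since $\Ker\eta$ is countable, so is $\hW/W$. Therefore
$\hW$ is an (immersed) Lie subgroup with identity component $W$.
\end{proof}

\begin{remark}
Let $j\colon G\to\D(G)$ integrate the inclusion of $\g$. The section
$(g_1,g_2)\mapsto\Sigma(1,g_2g_1^{-1})\,j(g_1)$ has the same differential as
$\Sigma$. If it is used to define $\cA$, then $j(g)=((g,g),0)$, in parallel with
\eqref{embed}.
\end{remark}

\section{Two special cases}

\subsection{The factorizable case}
Here $\f=\g$ and $V=0$. The map $\Phi$ reduces to the isomorphism
$d\mapsto(d_+,d_-)$ onto $\g\oplus\g$ of \cite{RS}. It sends $\g$ to the
diagonal and $\g^*$ to $\fb$. Theorem~\ref{groups} gives $\D(G)=G\times G$,
$G^*=\tB$ and $j^*(G^*)=B$.

\subsection{The triangular case}
Here $\f=0$, $V=\g^*$ and $\alpha=0$. Lemma~\ref{bracket} by itself says that
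$d\mapsto(d_+,\pi d)$ is an isomorphism onto the semidirect sum of $\g$ with its
coadjoint module, as in \cite{LS,Sto}. One may take $\cA=0$, so that
$\D(G)=G\ltimes\g^*$. Moreover $\fb\cong\g_+$, $W=\Ker r_+$, and $\beta$ is the
1-cocycle inverse to $\g^*/W\to\g_+$. The map $\tcB$ is the group 1-cocycle
that integrates it.

\begin{thebibliography}{99}

\bibitem{A} D. \'Alvarez, {\em Lagrangian structures, $r$-matrices and Poisson
brackets}, arXiv:2611.22832.

\bibitem{BC} J. C. Baez and A. S. Crans, {\em Higher-dimensional algebra VI:
Lie 2-algebras}, Theory Appl. Categ. {\bf 12} (2004), 492--538.

\bibitem{D} V. G. Drinfeld, {\em On Poisson homogeneous spaces of Poisson--Lie
groups}, Theoret. and Math. Phys. {\bf 95} (1993), 524--525.

\bibitem{H} G. Hochschild, {\em Group extensions of Lie groups I, II}, Ann. of
Math. (2) {\bf 54} (1951), 96--109 and 537--551.

\bibitem{HY} T. J. Hodges and M. Yakimov, {\em The double and dual of a
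quasitriangular Lie bialgebra}, arXiv:math/0008086.

\bibitem{LS} S. Levendorskii and Y. Soibelman, {\em Algebras of functions on
compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys.
{\bf 139} (1991), 141--170.

\bibitem{LM} J.-H. Lu and V. Mouquin, {\em Mixed product Poisson structures
associated to Poisson Lie groups and Lie bialgebras}, arXiv:1504.06843.

\bibitem{M1} S. Majid, {\em Foundations of Quantum Group Theory}, Cambridge
Univ. Press, 1995.

\bibitem{M2} S. Majid, {\em Braided-Lie bialgebras}, Pacific J. Math. {\bf 192}
(2000), 329--356.

\bibitem{RS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, {\em Quantum
$R$-matrices and factorization problems}, J. Geom. Phys. {\bf 5} (1988),
533--550.

\bibitem{STS1} M. A. Semenov-Tian-Shansky, {\em What is a classical
$r$-matrix?}, Funct. Anal. Appl. {\bf 17} (1983), 259--272.

\bibitem{STS2} M. A. Semenov-Tian-Shansky, {\em Dressing transformations and
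Poisson group actions}, Publ. Res. Inst. Math. Sci. {\bf 21} (1985),
1237--1260.

\bibitem{Se} J.-P. Serre, {\em Lie Algebras and Lie Groups}, Lecture Notes in
Math. 1500, Springer, 1992.

\bibitem{Sto} A. Stolin, {\em Some remarks on Lie bialgebra structures on
simple complex Lie algebras}, Comm. Algebra {\bf 27} (1999), 4289--4302.

\bibitem{V} V. S. Varadarajan, {\em Lie Groups, Lie Algebras, and Their
Representations}, Graduate Texts in Math. 102, Springer, 1984.

\end{thebibliography}
\end{document}
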